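\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, textwidth=14cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fxe}{\tfrac{x}{\epsilon}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Homogenization of two-phase flow in a heterogeneous porous medium with balanced viscous and capillary forces}
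\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study degenerate incompressible two-phase flow in a two- or three-dimensional periodic rock with measurable properties. The capillary pressure is of the order of the period $\e$, so that viscous, gravitational and capillary forces balance in every cell. The standard macroscopic model for this regime, obtained by steady-state upscaling, is a Buckley--Leverett system with rate-dependent fluxes. We give a rigorous derivation of this model. For capillary numbers below a threshold independent of $\e$, and for locally steady initial data, all weak solutions converge with rate $\e$ as long as the macroscopic solution stays smooth and away from the residual saturations. The proof uses a relative energy whose reference state is corrected by the low frequencies of the error. An explicit example shows that the model can fail at large capillary numbers.
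\end{abstract}

\section{Introduction}

This paper deals with the flow of two immiscible, incompressible fluids through a rock whose porosity, permeability and capillary pressure curve oscillate on a small scale. Such flows occur in oil recovery and in the storage of carbon dioxide \cite{OBR,BBN}. A reservoir simulation cannot resolve the layers and lenses of the rock. It therefore needs effective laws for the fluxes of the two fluids.

These laws depend on the capillary number, which compares the viscous pressure drop across one heterogeneity with the capillary pressure. If this number tends to zero (the capillary limit), the capillary pressure is constant in each cell, and the effective fluxes are linear in the pressure gradient. At a fixed positive capillary number, the flow redistributes the fluids within the cell, and the effective mobilities depend on the flow rate. The usual procedure in this case is \emph{steady-state upscaling} \cite{DEMV,EA,VFL,OBR}. One computes a steady two-phase flow in a cell, with given mean saturation and mean pressure gradient, and inserts its mean fluxes into a macroscopic system of Buckley--Leverett type. The question we address is whether this system describes the limit of the time-dependent microscopic flow.

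Let $\e$ be the period of the medium. Keeping the capillary number fixed means that the capillary pressure is of order $\e$. The capillary diffusion then vanishes in the limit, and the energy estimate gives no strong compactness with respect to the macro-variable. In several dimensions the total velocity depends nonlocally on the saturation, so the $L^1$-contraction of scalar equations is not available either. A direct energy estimate for the difference of two solutions gives a growth rate of order $\e^{-1}$, however small the fixed capillary number is. Finally, the equations degenerate, and their coefficients jump between rock types.

We compare an arbitrary weak solution with an asymptotic expansion by a relative energy, in the spirit of Dafermos \cite{Dafermos}. The main step is to correct the reference state by the error itself. We project the error in the saturation onto wavelengths larger than the period, compute the macroscopic pressure generated by this projection, and add the linear response of the cell problem to the reference state. The terms responsible for the growth rate $\e^{-1}$ then combine into a first-order nonlocal operator which is skew-symmetric up to a bounded remainder. Only the low-frequency part of the error has to be small, and hence no regularity of the weak solution is needed. Related devices are the factorization by cell eigenfunctions for linear problems with large drift \cite{AR}, the Fourier cut-off in the correctors of \cite{BS}, and the splitting into macroscopic and fluctuating parts in \cite{GOVW}.

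Concerning earlier convergence results, the capillary limit was treated by Schweizer \cite{Schweizer} in one dimension and by Henning, Ohlberger and Schweizer \cite{HOS} in several dimensions. Bourgeat and Mikeli\'c \cite{BM} homogenized the one-dimensional problem without capillary pressure. For layered media, van Duijn, Mikeli\'c and Pop \cite{DMP} and van Duijn, Eichel, Helmig and Pop \cite{DEHP} derived effective equations by formal expansions, including the balanced regime considered here. The closest rigorous results are those of Dalibard \cite{Dal1,Dal2}. She homogenized scalar conservation laws with an oscillating flux and a viscosity of order $\e$, and proved strong convergence to modulated cell solutions. Her results include shocks, but they concern a single equation, which in our setting corresponds to a prescribed total velocity. For the coupled system in several dimensions, steady-state upscaling has been examined numerically and by formal asymptotics \cite{VFL,OBR,BBN}. We know of no earlier convergence proof at a fixed positive capillary number.

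In Section \ref{SecModel} we formulate the microscopic model and rewrite it in a uniformly elliptic form. Section \ref{SecCell} treats the cell problem and the upscaled equations. Approximate solutions are constructed in Section \ref{SecApprox}, and their distance to a weak solution is estimated in Section \ref{SecApriori}. Section \ref{SecMacro} contains the convergence theorem and the counterexample, and Section \ref{SecConclusion} discusses the scope of the results.

\subsection{Original contributions}

We justify steady-state upscaling for the coupled, degenerate system with gravity and with arbitrarily many rock types of arbitrary shape. The paper provides:
\begin{enumerate}[label = -]
\item Existence and uniqueness of steady cell flows below a threshold for the capillary number, see Proposition \ref{PropCell};
\item A stability estimate for all weak solutions, with a constant independent of $\e$, see Proposition \ref{PropStability};
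\item The convergence of saturations and fluxes with rate $\e$, see Theorem \ref{ThmMain};
\item A smooth layered medium in which, at a large capillary number, the limit fluxes are not functions of the limit saturation and pressure gradient, see Theorem \ref{ThmFailure}.
\end{enumerate}
By the last result, a restriction on the capillary number cannot be avoided in our class of media.

\section{The microscopic model}
\label{SecModel}

Let $d\in\{2,3\}$ and $\e^{-1}\in\N$. The macroscopic domain $\Omega$ and the cell $Y$ are two copies of the torus $\R^d/\Z^d$, and $\av{\cdot}$ is the mean over $Y$. The index $\alpha=1$ refers to the non-wetting fluid and $\alpha=2$ to the wetting fluid. We put $\sigma_1=1$, $\sigma_2=-1$, and $[z]:=z_1-z_2$ for a pair $z=(z_1,z_2)$. A single scalar or vector that is added to a pair is added to both components.

\textbf{Problem P} is to find the pressures $p_\e=(p_{\e,1},p_{\e,2})$ and the scaled capillary pressure $c_\e$ such that, in $(0,T)\times\Omega$,
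\begin{align}\label{Micro}
\begin{aligned}
\sigma_\alpha\partial_t b\big(\fxe,c_\e\big)&=\nabla\cdot q_{\e,\alpha},
& q_{\e,\alpha}&=A_\alpha\big(\fxe,c_\e\big)(\nabla p_{\e,\alpha}+g_\alpha),\\
[p_\e]&=\e c_\e, & c_\e(0)&=c_\e^{\ini}.
\end{aligned}
\end{align}
Here $b$ is the product of the porosity and the non-wetting saturation, $A_\alpha$ is the mobility tensor, and $-q_{\e,\alpha}$ is the Darcy velocity. The constant vectors $g_\alpha\in\R^d$ contain the imposed mean pressure gradient and gravity.

Let $I=(c_-,c_+)$ be a possibly unbounded interval. We make the following \textbf{assumptions on the medium:}
\begin{enumerate}[label = (A\arabic*)]
\item\label{A1} The function $b:Y\times I\to[0,1]$ and the symmetric matrices $A_\alpha:Y\times I\to\R^{d\times d}$ are measurable in $y$ and smooth in $c$. On compact subsets of $I$, and uniformly in $y$, each of their $c$-derivatives is bounded and $\partial_cb$ has a positive lower bound.
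\item\label{A2} There are $L\geq1$ and continuous functions $\lambda_\alpha:I\to(0,1]$ such that
\begin{align*}
L^{-1}\lambda_\alpha(c)\le A_\alpha(y,c)\le L\lambda_\alpha(c).
\end{align*}
The function $\lambda_1$ is nondecreasing with limit $0$ at $c_-$, the function $\lambda_2$ is nonincreasing with limit $0$ at $c_+$, and $\lambda_1\lambda_2\in L^1(I)$. The quotients $A_\alpha(y,\cdot)/\lambda_\alpha$ have limits at $c_\pm$.
\end{enumerate}

\begin{example}
Let the porosity $\varphi\le1$ and the permeability $k$ be measurable functions on $Y$ with positive lower and upper bounds. With $s$ the wetting saturation, take the relative permeabilities $(1-s)^2$ and $s^2$ and the Leverett law $c=\sqrt{\varphi/k}\,\big(s^{-1}-(1-s)^{-1}\big)$, as in the synthetic test cases of \cite{OBR}. Then \ref{A1} and \ref{A2} hold with $I=\R$ and $\lambda_2(c)=\lambda_1(-c)=(1+\max\{c,0\})^{-2}$.
\end{example}

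We fix a compact interval $\cS$ in the range of the map $c\mapsto\av{b(\cdot,c)}$, and denote the inverse of this map by $c_{\eq}$. The macroscopic solution will take its values in $\cS$. The microscopic solution is not restricted in this way and may reach the degenerate states.

To handle the degeneracy we use a variant of the Kirchhoff transformation and the global pressure \cite{CJ}. Choose compact intervals $I_0$ and $I_1=[M_-,M_+]$ in $I$ with $c_{\eq}(\cS)\subset\operatorname{int}I_0$ and $I_0\subset\operatorname{int}I_1$. We take $I_1$ so large that
\begin{align}\label{ChoiceM}
L^2\lambda_1(M_-)\le\lambda_2(M_-),\qquad L^2\lambda_2(M_+)\le\lambda_1(M_+).
\end{align}
Let $\omega=\lambda_1/\lambda_1(M_-)$ for $c<M_-$, $\omega=1$ on $I_1$, and $\omega=\lambda_2/\lambda_2(M_+)$ for $c>M_+$. Let $\Theta$ be the primitive of $\omega$ which is the identity on $I_1$. By \ref{A2}, the closure $\hat I$ of $\Theta(I)$ is compact. Denote by $\mathbf 1_1$ and $\mathbf 1_2$ the indicator functions of $\{c<M_-\}$ and $\{c>M_+\}$, and put
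\begin{align*}
\hat c=\Theta(c),\qquad \hat p_\alpha=p_\alpha+\sigma_\alpha\e\,(\Theta(c)-c)\mathbf 1_\alpha,\qquad B_\alpha=(\omega^{-1}-1)\mathbf 1_\alpha A_\alpha .
\end{align*}
Then $[\hat p]=\e\hat c$ and $A_\alpha\nabla p_\alpha=A_\alpha\nabla\hat p_\alpha+\sigma_\alpha B_\alpha[\nabla\hat p]$. We regard $b$, $A_\alpha$ and $B_\alpha$ as continuous functions of $\hat c\in\hat I$, and from now on we write $p,c$ for $\hat p,\hat c$. The saturations and fluxes are not affected, and nothing at all changes where $c\in I_1$. The fluxes become $q_\e=\bq(\fxe,c_\e,\nabla p_\e)$, where for $\zeta=(\zeta_1,\zeta_2)\in\R^{2d}$
\begin{align*}
\bq_\alpha(y,c,\zeta):=(\bA(y,c)\zeta)_\alpha+A_\alpha(y,c)g_\alpha,\qquad (\bA\zeta)_\alpha:=A_\alpha\zeta_\alpha+\sigma_\alpha B_\alpha[\zeta].
\end{align*}

Throughout, $C$ denotes constants which depend only on the medium and on $\cS$, $I_0$, $I_1$. We often suppress the argument $y$.

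\begin{lemma}\label{LemStructure}
We have $|\bA|\le C$ and $\bA\zeta\cdot\zeta\geq C^{-1}|\zeta|^2$. For $c\in\hat I$ and $c'\in I_0$,
\begin{subequations}
\begin{gather}
b(c)-b(c')=\varrho\,(c-c')\quad\mbox{with } C^{-1}\le\varrho\le C,\label{Str1}\\
|b(c)-b(c')-\partial_cb(c')(c-c')|\le C|c-c'|^2,\label{Str2}\\
|\bq(c,\zeta)-\bq(c',\zeta)|\le C|c-c'|\,\big(|\zeta+g|+|[g]|\big),\label{Str3}\\
C^{-1}|c-c'|^2\le H(c,c'):=\int_{c'}^c\big(b(c)-b(s)\big)ds\le C|c-c'|^2.\label{Str4}
\end{gather}
\end{subequations}
\end{lemma}
\begin{proof}
The bounds for $\bA$ are clear on $I_1$. For $c>M_+$ let $\tilde A=A_2/\omega$. By \eqref{ChoiceM} we have $L^{-1}\lambda_2(M_+)\le\tilde A\le A_1$. Hence $\bA$ is bounded, and
\begin{align*}
\bA\zeta\cdot\zeta=A_1\zeta_1\cdot\zeta_1+\tilde A\big(\zeta_2-(1-\omega)\zeta_1\big)\cdot\zeta_2\geq\tfrac12A_1\zeta_1\cdot\zeta_1+\tfrac12\tilde A\zeta_2\cdot\zeta_2 .
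\end{align*}
The case $c<M_-$ is symmetric. For $c\in I_1$ the remaining estimates follow from \ref{A1}, because $B_\alpha=0$ there. For $c\notin I_1$, the quantities $|c-c'|$, $|b(c)-b(c')|$ and $H(c,c')$ are bounded, and by monotonicity they are bounded away from zero. This gives the estimates in that case.
\end{proof}

\begin{definition}
Let $c_\e^{\ini}:\Omega\to\hat I$ be measurable. A weak solution of Problem P is a pair $p_\e\in L^2((0,T),H^1(\Omega))^2$ with the following properties. The function $c_\e=[p_\e]/\e$ has values in $\hat I$. The function $b_\e:=b(\fxe,c_\e)$ belongs to $H^1((0,T),H^1(\Omega)')$, with $b_\e(0)=b(\fxe,c_\e^{\ini})$. For almost every $t$ and all $\Phi\in H^1(\Omega)^2$,
\begin{align}\label{Weak}
\langle\partial_tb_\e,[\Phi]\rangle_\Omega+\int_\Omega\bq\big(\fxe,c_\e,\nabla p_\e\big)\cdot\nabla\Phi\,dx=0,
\end{align}
where $\langle\cdot,\cdot\rangle_\Omega$ is the duality pairing.
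\end{definition}

Since $b_\e$ is bounded and $b(y,\cdot)$ is strictly increasing, $b_\e(t)$ and $c_\e(t)$ are defined for every $t$.

\begin{remark}
The definition does not depend on $I_1$, since two choices give pressures which differ by Lipschitz functions of $c_\e$. By Lemma \ref{LemStructure}, this is the natural energy class for the existence method of Alt and Luckhaus \cite{AL}; see also \cite{CP} for discontinuous media. Our results hold for every weak solution, and we use neither existence nor uniqueness.
\end{remark}

\section{The cell problem and the upscaled equations}
\label{SecCell}

As the coefficients are only measurable, gradients of cell solutions need not be bounded. We work in Morrey spaces instead. Fix $\mu\in(0,\frac12]$ smaller than the De Giorgi--Nash exponent for the ellipticity bounds of $A_\alpha$ on $Y\times I_1$. For a periodic function $F$ on $\R^d$, of any period, let
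\begin{align*}
\|F\|_{\ul}^2:=\sup_{y_0}\int_{|y-y_0|<1}|F|^2dy,\qquad
\|F\|_\M^2:=\sup_{y_0,\ 0<r\le1}r^{2-d-2\mu}\int_{|y-y_0|<r}|F|^2dy.
\end{align*}
Let $\M$ be the corresponding space on $Y$, and let $\nabla\cdot\M$ be the space of divergences of fields in $\M$, with the quotient norm. Put $X:=\{\phi\in H^1(Y):\nabla\phi\in\M\}$ and $X_0:=\{\phi\in X^2:\av{\phi_2}=0\}$. We use three classical facts.
\begin{enumerate}[label = (F\arabic*)]
\item\label{F1} $X\subset L^\infty(Y)$ by Morrey's lemma, and $H^1(Y)\subset L^6(Y)\subset\M$. In particular, functions in $L^2(Y)$ with mean zero belong to $\nabla\cdot\M$.
\item\label{F2} On every torus of period at least one, $\|F\zeta\|_{L^2}\le C\|F\|_\M\|\zeta\|_{H^1}$. This is the trace inequality of Adams \cite[Section 1.4]{Mazya} for the measure $|F|^2dy$, summed over unit cubes.
\item\label{F3} If $c\in I_1$, $F\in\M$ and $\phi\in H^1(Y)$ solves $\nabla\cdot(A_\alpha(\cdot,c)\nabla\phi+F)=0$, then $\|\nabla\phi\|_\M\le C\|F\|_\M$, see \cite[Chapter 2]{Troianiello}.
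\end{enumerate}

Given $S\in\cS$ and mean driving forces $G=(G_1,G_2)\in\R^{2d}$, the \textbf{cell problem} is to find $w=(w_1,w_2)$ with
\begin{align}\label{Cell}
\nabla_y\cdot\big(A_\alpha(y,[w])(G_\alpha+\nabla_yw_\alpha)\big)=0\ \mbox{ in }Y,\qquad\av{b(\cdot,[w])}=S,\qquad\av{w_2}=0 .
\end{align}
In our units $|G|$ is the capillary number. We denote its upper bound by $\delta\in(0,1]$. This number will be decreased finitely many times, depending only on the constants $C$, which themselves do not depend on $\delta$. For a solution of \eqref{Cell} we write
\begin{gather*}
c^0=[w],\quad b^0=b(c^0),\quad m=\partial_cb(c^0),\quad\gamma=\av m^{-1},\\
E=G+\nabla_yw,\quad A^0_\alpha=A_\alpha(c^0),\quad q^0_\alpha=A^0_\alpha E_\alpha,\quad\beta_\alpha=\partial_cA_\alpha(c^0)E_\alpha .
\end{gather*}
Let $\partial_\xi$ be the derivative with respect to a common shift $G\mapsto G+\xi$, $\xi\in\R^d$, and put
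\begin{gather*}
\psi=\partial_Sw,\quad\chi=\partial_\xi w,\quad j=\partial_Sq^0,\quad J=\partial_\xi q^0,\\
\bar j_\alpha=\av{j_\alpha},\quad\bar J_\alpha=\av{J_\alpha},\quad\bar j=\bar j_1+\bar j_2,\quad\bar J=\bar J_1+\bar J_2 .
\end{gather*}

\begin{proposition}\label{PropCell}
For small $\delta$, problem \eqref{Cell} has a solution $w\in X_0$ which depends smoothly on $(S,G)$ in a neighborhood of $\cS\times\{|G|\le\delta\}$. The linearization
\begin{align}\label{LinCell}
\phi\mapsto\Big(\big(\nabla_y\cdot(A^0_\alpha\nabla_y\phi_\alpha+\beta_\alpha[\phi])\big)_{\alpha=1,2},\ \av{m[\phi]}\Big)
\end{align}
is an isomorphism from $X_0$ onto $(\nabla\cdot\M)^2\times\R$, and
\begin{align}\label{CellBounds}
\begin{gathered}
\|c^0-c_{\eq}(S)\|_{L^\infty}+\|E\|_\M+\|\beta\|_\M+\|j\|_\M+\|\psi-(\gamma,0)\|_X\le C\delta,\\
\|\chi\|_X+\|J\|_\M\le C,\qquad\bar J\xi\cdot\xi\geq C^{-1}|\xi|^2,\qquad\av{m[\psi]}=1,\qquad\av{m[\chi]}=0 .
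\end{gathered}
\end{align}
If $G=\xi+g$, then $w$ is the only pair $\tilde w\in H^1(Y)^2$ with $[\tilde w]\in\hat I$ which satisfies $\nabla_y\cdot\bq([\tilde w],\xi+\nabla_y\tilde w)=0$ and the two normalizations in \eqref{Cell}.
\end{proposition}
\begin{proof}
By \ref{A1} and \ref{F1}, the first two expressions in \eqref{Cell} define a smooth map from an open subset of $X_0\times\R^{2d}$ to $(\nabla\cdot\M)^2\times\R$. For $G=0$ we have the solution $w=(c_{\eq}(S),0)$. There $\beta=0$, so \eqref{LinCell} is an isomorphism by \ref{F3}. The implicit function theorem and the compactness of $\cS$ give the smooth family.

At $G=0$ the left-hand side of the first line of \eqref{CellBounds} vanishes, and $\bar J_\alpha$ is the classical homogenized matrix of $A_\alpha(\cdot,c_{\eq}(S))$. The inequalities follow by smoothness. The two identities follow by differentiating $\av{b^0}=S$.

For uniqueness, let $V=\tilde w-w$ and test the difference of the equations with $V$. Since $|[g]|=|[G]|\le2\delta$, Lemma \ref{LemStructure} and \ref{F2} give $\|\nabla V\|_{L^2}\le C\delta\|[V]\|_{H^1}$. By \eqref{Str1} we have $\av{\varrho[V]}=0$ with $C^{-1}\le\varrho\le C$, so that $\|[V]\|_{H^1}\le C\|\nabla V\|_{L^2}$. Hence $V=0$ for small $\delta$.
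\end{proof}

Let $Q_\alpha(S,G):=\av{q^0_\alpha}$. Steady-state upscaling leads to \textbf{Problem P$_M$}: find $S$ and $P$ such that, in $(0,T)\times\Omega$,
\begin{align}\label{Macro}
\partial_tS=\nabla\cdot Q_1(S,\nabla P+g),\qquad\nabla\cdot(Q_1+Q_2)(S,\nabla P+g)=0 .
\end{align}
We call a solution \emph{regular} if it is smooth on $[0,T]\times\Omega$ and satisfies $S\in\cS$ and $|\nabla P+g|\le\delta$. Along a regular solution, the cell quantities are evaluated at $(S,\nabla P+g)$ and become smooth functions of $(t,x)$.

\begin{remark}
In general $Q_\alpha$ is nonlinear in $G$, however small $\delta$ is. Take scalar mobilities $A_\alpha=1/r_\alpha$ in a medium depending only on $y_1$, and $G_1=G_2=\xi e_1$. Then $q^0_\alpha$ is constant, and
\begin{align*}
Q_\alpha\cdot e_1=\frac{\xi}{\av{r_\alpha}}-\frac{\av{\dot c\,\partial_cr_\alpha}}{\av{r_\alpha}^2}\,\xi^2+O(\xi^3),\qquad\partial_{y_1}\dot c=\frac{r_1}{\av{r_1}}-\frac{r_2}{\av{r_2}},\quad\av{m\dot c}=0,
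\end{align*}
with all coefficients evaluated at $c_{\eq}(S)$. The capillary limit retains only the first term.
\end{remark}

The linearization of \eqref{Macro} is $\partial_tZ=\cL Z$, where
\begin{align}\label{DefL}
\cL Z:=\nabla\cdot(\bar j_1Z+\bar J_1\nabla\Pi),\qquad\nabla\cdot(\bar jZ+\bar J\nabla\Pi)=0,\qquad\int\Pi=0 .
\end{align}

\begin{lemma}\label{LemSkew}
Let the coefficients in \eqref{DefL} and a real weight $\varphi$ be smooth on $[0,T]\times\Omega$, and let $\bar J$ be uniformly elliptic. Then
\begin{align*}
\Big|\int_\Omega\varphi Z\,\cL Z\,dx\Big|\le C'\|Z\|^2_{L^2(\Omega)}\qquad\mbox{for all }Z\in H^1(\Omega),
\end{align*}
where $C'$ depends on the ellipticity and on finitely many derivatives of the coefficients and of $\varphi$. For smooth $f$, the problem $\partial_tZ=\cL Z+f$, $Z(0)=0$, has a smooth solution on $[0,T]$.
\end{lemma}
\begin{proof}
$\cL$ is a classical pseudodifferential operator of order one, with principal symbol
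\begin{align*}
i\Big(\bar j_1\cdot\xi-\frac{\bar J_1\xi\cdot\xi}{\bar J\xi\cdot\xi}\;\bar j\cdot\xi\Big).
\end{align*}
This symbol is purely imaginary. Hence $\varphi\cL+(\varphi\cL)^*$ has order zero and is bounded on $L^2(\Omega)$. In particular, the evolution problem is symmetric hyperbolic, and it is well posed in every Sobolev space; see \cite[Chapters II and IV]{Taylor}.
\end{proof}

\begin{proposition}
Let $S^{\ini}\in C^\infty(\Omega)$ have values in the interior of $\cS$. If $|g|$ is small enough, Problem P$_M$ has a regular solution with $S(0)=S^{\ini}$ for some $T>0$.
\end{proposition}
\begin{proof}
Fix a large integer $s$. Since $Q_\alpha(S,0)=0$ and $\bar J$ is elliptic, the implicit function theorem solves the second equation of \eqref{Macro} for small $|g|$ and for $S$ in an $H^s$-neighborhood of $S^{\ini}$. The solution $P\in H^{s+1}$ depends smoothly on $S$, and $|\nabla P+g|<\delta$. Elliptic regularity and Moser's inequalities give $\|\nabla P\|_{H^r}\le C_r(1+\|S\|_{H^r})$ for $r\geq s$. Thus \eqref{Macro} takes the form $\partial_tS=\mathcal F(S)$.

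Apply a derivative $\partial^\iota$ of order at most $r$ to both equations. This gives $\partial^\iota\mathcal F(S)=\cL\partial^\iota S$, up to a remainder with $L^2$-norm at most $C_r(1+\|S\|_{H^r})$. By Lemma \ref{LemSkew}, the Fourier--Galerkin approximations satisfy $\frac{d}{dt}\|S\|^2_{H^r}\le C_r(1+\|S\|^2_{H^r})$ while they remain in the neighborhood. The case $r=s+1$ bounds $\partial_tS$ in $H^s$, so they remain there for a uniform time. A subsequence converges to a regular solution.
\end{proof}

\section{Approximate solutions}
\label{SecApprox}

We fix a regular solution $(S,P)$. Constants $C_*$ may depend on it and on $T$ and $\delta$, but not on $\e$. We always assume that $\e$ is small in terms of these constants.

In this section and the next we use the variables $\tau=t/\e\in[0,T/\e]$ and $y=x/\e\in\Lambda:=\R^d/\e^{-1}\Z^d$, and the unknown $u=p_\e/\e$. Problem P becomes
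\begin{align}\label{Stretched}
\sigma_\alpha\partial_\tau b(y,[u])=\nabla\cdot\bq_\alpha(y,[u],\nabla u).
\end{align}
We write $\|\cdot\|$ for the norm of $L^2(\Lambda)$ with respect to Lebesgue measure, so that $\|1\|=\e^{-d/2}$.

Let $h(x,y)$ be smooth in $x$ with values in one of the spaces $\mathcal B=L^\infty(Y)$, $\M$ or $L^2(Y)$, the last with the norm $\|\cdot\|_{\ul}$. With $h_k(y)$ its Fourier coefficients in $x$, we define
\begin{align*}
h^\e(y):=h(\e y,y)=\sum_{k\in\Z^d}h_k(y)e^{2\pi i\e k\cdot y},\qquad|h|_{\mathcal B}:=\sum_{k\in\Z^d}(1+|k|)\|h_k\|_{\mathcal B}\le C\|h\|_{H^{d+2}(\Omega,\mathcal B)}.
\end{align*}
A dependence on $t$ is evaluated at $t=\e\tau$. The rule $\nabla h^\e=(\nabla_yh+\e\nabla_xh)^\e$ holds term by term. On a unit ball the $k$-th exponential varies by at most $C\e|k|$, and therefore
\begin{align}\label{Trace}
\|h^\e\|_{\mathcal B}\le\sup_x\|h(x,\cdot)\|_{\mathcal B}+C\e|h|_{\mathcal B},\qquad\|h^\e\|\le C\e^{-d/2}|h|_{\ul}.
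\end{align}

\begin{lemma}\label{LemMeanZero}
Let $h=(h_1,h_2)$ satisfy $\av{h_1+h_2}=0$, and let $\Phi\in H^1(\Lambda)^2$ satisfy $\int_\Lambda\Phi_2=0$. Then
\begin{align*}
\Big|\int_\Lambda h^\e\cdot\Phi\,dy\Big|\le C\e^{-d/2}|h|_{\ul}\big(\|[\Phi]\|+\|\nabla\Phi\|\big).
\end{align*}
\end{lemma}
\begin{proof}
We have $h\cdot\Phi=h_1[\Phi]+(h_1+h_2)\Phi_2$. With $F=\nabla_y\Delta_y^{-1}(h_1+h_2)$ it holds that $(h_1+h_2)^\e=\nabla\cdot F^\e-\e(\nabla_x\cdot F)^\e$. Integrate by parts, and use \eqref{Trace} and the Poincar\'e inequality $\e\|\Phi_2\|\le C\|\nabla\Phi\|$.
\end{proof}

\subsection{The outer expansion}

With $P^0=P$ and $w^0=w$ we make the ansatz
\begin{align*}
\tilde u=\sum_{i=0}^2\e^i\big(\e^{-1}P^i(t,x)+w^i(t,x,y)\big)^\e,\qquad\tilde c=[\tilde u],\qquad\tilde q=\bq(\tilde c,\nabla\tilde u),
\end{align*}
where $P^i$ is smooth and $w^i$ is smooth with values in $X_0$. Taylor's formula gives
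\begin{align*}
b(\tilde c)=(b^0+\e b^1+\e^2b^2+\e^3r_b)^\e,\qquad\tilde q=(q^0+\e q^1+\e^2q^2+\e^3r_q)^\e .
\end{align*}
All terms are smooth in $(t,x)$, uniformly in $\e$, with values in $L^\infty(Y)$ and $\M$ respectively. Up to terms which involve only lower indices,
\begin{align*}
b^i=m[w^i],\qquad q^i_\alpha=A^0_\alpha(\nabla P^i+\nabla_yw^i_\alpha)+\beta_\alpha[w^i]\qquad(i=1,2),
\end{align*}
and $b^1$ contains no such terms. Put $h^i_\alpha:=\sigma_\alpha\partial_tb^i-\nabla_x\cdot q^i_\alpha$. We require
\begin{align}\label{Hierarchy}
\nabla_y\cdot q^i=h^{i-1}\quad(i=1,2),\qquad\av{h^i}=0\quad(i=0,1,2).
\end{align}

The condition $\av{h^0}=0$ is \eqref{Macro}. Suppose that $\av{h^{i-1}}=0$. By \ref{F1} and Proposition \ref{PropCell}, the equations $\nabla_y\cdot q^i=h^{i-1}$, $\av{b^i}=0$ have a solution $\check w^i$ when $P^i=0$. For any $S^i$ and $P^i$, the function $w^i=\check w^i+\psi S^i+\chi\nabla P^i$ then solves the first of these equations with $\av{b^i}=S^i$. The condition $\av{h^i}=0$ becomes
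\begin{align*}
\sigma_\alpha\partial_tS^i=\nabla\cdot\big(\bar j_\alpha S^i+\bar J_\alpha\nabla P^i+f^i_\alpha\big),\qquad\alpha=1,2,
\end{align*}
with known smooth $f^i_\alpha$. We eliminate $P^i$ and solve this system with $S^i(0)=0$ by Lemma \ref{LemSkew}. Thus \eqref{Hierarchy} holds, $\av{m[w^1]}=0$ at $t=0$, and
\begin{align}\label{OuterResidual}
\sigma_\alpha\partial_\tau b(\tilde c)-\nabla\cdot\tilde q_\alpha=\e^3(h^2_\alpha)^\e+\sigma_\alpha\e^4(\partial_tr_b)^\e-\e^3\nabla\cdot r_{q,\alpha}^\e .
\end{align}

\subsection{The initial layer}

The initial data will not contain the corrector $\e[w^1]$, and we remove it by a layer. In the next lemma all coefficients are taken at $t=0$. We seek a scalar $\varpi(\tau,x)$ and a pair $\ell(\tau,x,y)$ such that
\begin{align}\label{Layer}
\begin{gathered}
\sigma_\alpha m\,\partial_\tau[\ell]=\nabla_y\cdot F_\alpha,\qquad\nabla_x\cdot\av{F_1+F_2}=0,\\
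F_\alpha:=A^0_\alpha(\nabla_x\varpi+\nabla_y\ell_\alpha)+\beta_\alpha[\ell].
\end{gathered}
\end{align}

\begin{lemma}\label{LemLayer}
For small $\delta$ there are $\nu>0$ and a solution of \eqref{Layer} for $\tau>0$ with the following bounds. With $N(\tau):=(1+\tau^{-1/2})e^{-\nu\tau}$, for every $r\in\N$ and with $C_*$ depending on $r$,
\begin{align*}
\|\varpi\|_{H^r(\Omega)}+\|\ell\|_{H^r(\Omega,H^1(Y))}&\le C_*e^{-\nu\tau},\\
\|\partial_\tau[\ell]\|_{H^r(\Omega,L^2(Y))}+\|\ell\|_{H^r(\Omega,X)}&\le C_*N(\tau),\\
\|[\ell](\tau)+[w^1](0)\|_{H^r(\Omega,L^2(Y))}&\le C_*\tau^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\cV$ be the Hilbert space of all $W=(\varpi,\ell)\in H^1(\Omega)\times L^2(\Omega,H^1(Y))^2$ with $\int\varpi=0$ and $\av{\ell_2}=0$. Define
\begin{align*}
\mathfrak m(W,W')&=\int_\Omega\av{m[\ell][\ell']}dx,\\
\mathfrak a(W,W')&=\int_\Omega\av{F\cdot(\nabla_x\varpi'+\nabla_y\ell')}+\av{m[\ell]}\av{m[\ell']}\,dx,
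\end{align*}
and extend both forms sesquilinearly. The fields $\nabla_x\varpi$ and $\nabla_y\ell_\alpha$ are orthogonal, and
\begin{align*}
\|\beta[\ell]\|_{L^2(Y)}\le C\delta\|[\ell]\|_{H^1(Y)}\le C\delta\big(\|\nabla_y\ell\|_{L^2(Y)}+|\av{m[\ell]}|\big).
\end{align*}
Hence $\mathfrak a$ is bounded and coercive for small $\delta$. For small $\nu$, the Lax--Milgram lemma then applies to $s\mathfrak m+\mathfrak a$ for all $s$ in the sector $|\arg(s+\nu)|\le\frac\pi2+\nu$. For $\mathfrak f\in\cV'$ and $f\in L^2(\Omega\times Y)$, the solution of
\begin{align*}
(s\mathfrak m+\mathfrak a)(W,W')=\mathfrak f(W')+s\int_\Omega\av{f\,\overline{[\ell']}}dx\qquad\mbox{for all }W'\in\cV
\end{align*}
satisfies
\begin{align}\label{Resolvent}
|s|^{1/2}\|[\ell]\|_{L^2}+\|W\|_\cV\le C\big(\|\mathfrak f\|_{\cV'}+|s|^{1/2}\|f\|_{L^2}\big).
\end{align}
Difference quotients show that $\partial_xW$ solves a problem of the same form. Its data are $\partial_x\mathfrak f-(\partial_x\mathfrak a)(W,\cdot)$ and $\partial_xf-(\partial_xm)[\ell]$, where $\partial_x\mathfrak a$ has the differentiated coefficients. By induction, \eqref{Resolvent} remains true, with a constant $C_*$, if $r$ derivatives in $x$ are included in all norms. We use these norms from now on.

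Let $W^{\ini}=(0,\ell^{\ini})$ with $\ell^{\ini}=-w^1(0)$, and let $W_s=(\varpi_s,\ell_s)$ solve $(s\mathfrak m+\mathfrak a)(W_s,\cdot)=\mathfrak m(W^{\ini},\cdot)$. Then $W^{\ini}-sW_s$ solves the same equation with right-hand side $\mathfrak a(W^{\ini},\cdot)$. Applying \eqref{Resolvent} to both functions gives
\begin{align*}
\|W_s\|_\cV\le C_*(1+|s|)^{-1},\qquad\|s[\ell_s]-[\ell^{\ini}]\|_{L^2}\le C_*(1+|s|)^{-1/2}.
\end{align*}
Put $W(\tau)=\frac1{2\pi i}\int e^{s\tau}W_s\,ds$. The contour follows the boundary of the sector and passes to the right of $-\nu$ on an arc of radius $1/\tau$. Then $\mathfrak m(\partial_\tau W,\cdot)+\mathfrak a(W,\cdot)=0$, and the two bounds yield
\begin{align*}
\|W\|_\cV\le C_*e^{-\nu\tau},\qquad\|\partial_\tau[\ell]\|_{L^2}\le C_*\tau^{-1/2}e^{-\nu\tau},\qquad\|[\ell]-[\ell^{\ini}]\|_{L^2}\le C_*\tau^{1/2}.
\end{align*}
Testing with $\varpi'=0$, $\ell'=(\varphi(x),0)$ gives $\partial_\tau\av{m[\ell]}+\av m\av{m[\ell]}=0$. Since $\av{m[\ell]}$ vanishes initially, it vanishes for all $\tau$, and \eqref{Layer} follows.

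Finally, for fixed $\tau$ and $x$, the operator \eqref{LinCell} maps $\ell$ to the data $\sigma_\alpha m\partial_\tau[\ell]-\nabla_y\cdot(A^0_\alpha\nabla_x\varpi)$ and $0$. This operator is injective on pairs in $H^1(Y)^2$ with $\av{\ell_2}=0$, by the coercivity estimate above. The bound in $X$ therefore follows from \ref{F1} and Proposition \ref{PropCell}.
\end{proof}

The bound in $X$ is singular at $\tau=0$. We therefore start the layer at $\tau_0:=\e^{3/2}$ and define
\begin{align*}
\bar u(\tau):=\tilde u(\tau)+(\varpi+\e\ell)^\e(\tau+\tau_0),\qquad\bar c:=[\bar u],\qquad\bar E:=\nabla\bar u+g,\qquad\bar q:=\bq(\bar c,\nabla\bar u).
\end{align*}

\begin{proposition}\label{PropApprox}
There are nonnegative functions $\eta,\rho_0,\rho_1$ on $[0,T/\e]$ with
\begin{align*}
\e\le\eta\le C_*\e^{1/4},\qquad\|\eta\|_{L^1}\le C_*,\qquad\|\rho_0\|_{L^1}+\|\rho_1\|_{L^2}\le C_*\e^{7/4-d/2},
\end{align*}
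such that for all $\tau$ and all $\Phi\in H^1(\Lambda)^2$
\begin{subequations}
\begin{align}
\|\bar c-(c^0)^\e\|_{L^\infty}+\|\bar E-E^\e\|_\M+\|\partial_\tau\bar c\|_{\ul}&\le\eta,\label{App1}\\
\|\bar c-(c^0)^\e\|_{H^1}+\|\bar E-E^\e\|+\|\bar q-(q^0)^\e\|&\le C_*\e^{1-d/2},\label{App2}\\
\|\bar c(0)-(c^0)^\e(0)\|&\le C_*\e^{7/4-d/2},\label{App3}\\
\Big|\int_\Lambda\partial_\tau b(\bar c)[\Phi]+\bar q\cdot\nabla\Phi\,dy\Big|&\le\rho_0\|[\Phi]\|+\rho_1\|\nabla\Phi\|.\label{App4}
\end{align}
\end{subequations}
\end{proposition}
\begin{proof}
We write $N=N(\tau+\tau_0)$, so that $N\le2\e^{-3/4}$. Lemma \ref{LemLayer} and \eqref{Trace} give \eqref{App1} with $\eta=C_*\e(1+N)$. They also give \eqref{App2}, where for the flux we use \ref{F2}. Estimate \eqref{App3} holds because $\e\tau_0^{1/2}=\e^{7/4}$.

The left-hand side of \eqref{App4} and the norms on its right do not change if a constant is added to $\Phi$. So we may assume that $\int_\Lambda\Phi_2=0$. By \eqref{OuterResidual} and Lemma \ref{LemMeanZero}, the outer expansion contributes $C_*\e^{3-d/2}$ to $\rho_0$ and to $\rho_1$.

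For the layer, we compare with the coefficients at $t=0$. The functions $\bar c$ and $\tilde c$ differ from $(c^0)^\e(0)$ by at most $C_*\e(1+\tau+N)$ in $L^\infty$. The same bound holds for $\nabla\tilde u+g-E^\e(0)$ in $\M$. Moreover $\bar c-\tilde c=\e[\ell]^\e$ and $|\partial_\tau\tilde c|\le C_*\e$. The mean value theorem and \ref{F2} give
\begin{align*}
\big\|\partial_\tau\big(b(\bar c)-b(\tilde c)\big)-\e(m|_{t=0}\,\partial_\tau[\ell])^\e\big\|&\le C_*\e^{2-d/2}(1+\tau+N)N,\\
\|\bar q-\tilde q-\e F^\e\|&\le C_*\e^{2-d/2}(1+\tau+N)e^{-\nu\tau}.
\end{align*}
We add the first bound to $\rho_0$ and the second to $\rho_1$. By \eqref{Layer}, the remaining part of the residual is $-\e^2(\nabla_x\cdot F_\alpha)^\e$. Lemma \ref{LemMeanZero} applies to it and adds $C_*\e^{2-d/2}e^{-\nu\tau}$ to both functions. Since $\int_0^\infty N^2d\tau\le C_*|\log\e|$, we obtain $\|\rho_0\|_{L^1}+\|\rho_1\|_{L^2}\le C_*\e^{2-d/2}|\log\e|$, which implies the claim.
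\end{proof}

\section{\textit{A priori} estimates for the error}
\label{SecApriori}

Let $\K$ be the orthogonal projection in $L^2(\Lambda)$ onto the span of the modes $e^{i\xi\cdot y}$ with $|\xi|\le1$. By Parseval's identity,
\begin{align}\label{Proj}
\|\zeta-\K\zeta\|\le\|\nabla\zeta\|,\qquad\|\nabla\K\zeta\|\le\|\zeta\| .
\end{align}

\begin{lemma}\label{LemBand}
Let $\zeta=\K\zeta$.
\begin{enumerate}[label = (\roman*)]
\item\label{K1} We have $\|\zeta\|_{H^3}+\|\zeta\|_{W^{1,\infty}}\le C\|\zeta\|$ and $\|\zeta^2\|_{H^1}\le C\|\zeta\|\big(\|\nabla\zeta\|+\e\|\zeta\|\big)$.
\item\label{K2} If $\av h=0$, then $\|\K(h^\e\zeta)\|\le C\e|h|_{L^\infty}\|\zeta\|$.
\item\label{K3} If $h$ is a vector field with $\av h=0$ and $\nabla_y\cdot h=0$, then for all $\phi\in H^1(\Lambda)$
\begin{align*}
\Big|\int_\Lambda\zeta h^\e\cdot\nabla\phi\,dy\Big|\le C\Big(\sup_x\|h(x,\cdot)\|_{\ul}\|\nabla\zeta\|+\e|h|_{\ul}\|\zeta\|\Big)\|\nabla\phi\| .
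\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first bound follows from Parseval's identity and the Sobolev embedding. The frequencies of $\zeta^2$ have modulus at most $2$, so $\|\zeta^2\|_{H^1}\le C\|\zeta\|^2_{L^4}$. For $d=2$ the claim is now Ladyzhenskaya's inequality, rescaled to $\Lambda$. For $d=3$ we apply that inequality on each slice $y_3=\mathrm{const}$ and integrate, using $\sup_{y_3}\|\zeta(\cdot,y_3)\|_{L^2}\le C\|\zeta\|_{H^1}\le C\|\zeta\|$.

(ii) Each $h_k$ is $Y$-periodic with mean zero. If $2\pi\e|k|\le1$, the frequencies of $h_ke^{2\pi i\e k\cdot y}\zeta$ thus have modulus at least $2\pi-2>1$, and $\K$ annihilates this term. The sum of $\|h_k\|_{L^\infty}$ over the other $k$ is at most $2\pi\e|h|_{L^\infty}$.

(iii) We use the skew-symmetric potential $\Sigma_{il}=\Delta_y^{-1}(\partial_{y_l}h_i-\partial_{y_i}h_l)$, as in \cite[Chapter 1]{JKO}. It satisfies $h_i=\sum_l\partial_{y_l}\Sigma_{il}$, and $\|\Sigma\|_\M\le C\|h\|_{\ul}$ by \ref{F1}. By skew-symmetry the integral equals
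\begin{align*}
-\sum_{i,l}\int_\Lambda\big(\Sigma_{il}^\e\,\partial_l\zeta+\e(\partial_{x_l}\Sigma_{il})^\e\zeta\big)\partial_i\phi\,dy .
\end{align*}
Now use \eqref{Trace}, \ref{F2} and (i).
\end{proof}

\subsection{The corrected reference state}

In the rest of this section we omit the superscript $\e$ on cell quantities. Let $u$ be a weak solution of \eqref{Stretched} and $c=[u]$. We define the error in the fluid content and its low-frequency part,
\begin{align*}
n:=b(c)-b(\bar c),\qquad Z:=\K n .
\end{align*}
The function $Z$ has $H^1$-regularity in time, with values in a finite-dimensional space. We argue on a time interval on which
\begin{align}\label{Bootstrap}
\|Z\|\le\delta .
\end{align}
Let $\Pi$ and $\cL_\e Z$ be given by \eqref{DefL} on $\Lambda$, with derivatives in $y$ and coefficients evaluated at $(\e\tau,\e y)$. Rescaling Lemma \ref{LemSkew} gives
\begin{align}\label{Skew}
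\Big|\int_\Lambda\gamma Z\,\cL_\e Z\,dy\Big|\le C_*\e\|Z\|^2 .
\end{align}
We collect the amplitudes and profiles of the correction in
\begin{align*}
\Xi:=\K\nabla\Pi,\qquad a:=(\delta Z,\Xi),\qquad\Psi:=\big(\delta^{-1}(\psi-(\gamma,0)),\chi\big),
\end{align*}
so that $\Psi a=(\psi-(\gamma,0))Z+\chi\Xi$. By \eqref{CellBounds} we have $\|\Psi\|_X\le C$ and $\av{m[\Psi]}=0$. Differentiating the definition of $q^0$ gives
\begin{align}\label{FluxIdentity}
j_\alpha Z+J_\alpha\Xi=A^0_\alpha\big(\Xi+(\nabla_y\Psi_\alpha)a\big)+\beta_\alpha\big(\gamma Z+[\Psi]a\big).
\end{align}
Recall that $|\bar j_\alpha|\le C\delta$, and that the derivatives of $\bar j_\alpha$, $\bar J_\alpha$ and $\gamma$ in $(\tau,y)$ are bounded by $C_*\e$. The energy estimate for the equation of $\Pi$, and for its derivatives, yields
\begin{align}\label{Amplitudes}
\begin{gathered}
\|a\|+\|\nabla\Pi\|\le C\delta\|Z\|,\qquad\|\partial_\tau a\|\le C\delta\|\partial_\tau Z\|+C_*\e\|Z\|,\\
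\|\nabla a\|+\|\nabla^2\Pi\|+\|\cL_\e Z\|\le C\delta\|\nabla Z\|+C_*\e\|Z\| .
\end{gathered}
\end{align}

The corrected reference state and the corresponding error are
\begin{align*}
u^*:=\bar u+\K\Pi+\Psi a,\qquad c^*:=[u^*],\qquad V:=u-u^*,\qquad v:=[V]=c-c^* .
\end{align*}
The function $v$ will be close to $\gamma Z$. Accordingly we put
\begin{align*}
c^\sharp:=c^*+\gamma Z,\qquad z:=\frac v\gamma-Z=\frac{c-c^\sharp}\gamma,\qquad U:=(Z,a),\qquad D:=\|\nabla V\| .
\end{align*}
By \eqref{Bootstrap} and Lemma \ref{LemBand}\ref{K1}, we have $\|U\|_{W^{1,\infty}}\le C\delta$. For small $\delta$ and $\e$ it follows from \eqref{CellBounds}, \eqref{Trace} and \eqref{App1} that
\begin{align}\label{Range}
\bar c,\ c^*,\ c^\sharp\in I_0,\qquad\|\nabla u^*+g\|_\M\le C\delta .
\end{align}
We call a function \emph{negligible} if its norm in $L^2(\Lambda)$ is at most $C\delta D+C_*\eta\|v\|$. The following estimates hold for almost every $\tau$.

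\begin{lemma}\label{LemFluct}
For small $\delta$ we have $\|U\|\le C\|v\|$, $\|v\|\le C\|n\|$, and
\begin{align}\label{Fluct}
\|z\|_{H^1}+\|\nabla Z\|\le CD+C_*\eta\|v\| .
\end{align}
The functions $\nabla^2\Pi$ and $\cL_\e Z$ are negligible. So are the products of $\delta z$, $\nabla a$, $|U|^2$ and $\eta U$ with any function whose $\M$-norm is at most $C$.
\end{lemma}
\begin{proof}
By \eqref{Str1} and \eqref{Amplitudes}, $\|Z\|\le\|n\|\le C\|v\|+C\delta\|Z\|$. Hence $\|U\|\le C\|Z\|\le C\|v\|$. Likewise $\|v\|\le\|c-\bar c\|+C\|a\|\le C\|n\|$. Lemma \ref{LemBand}\ref{K1}, \eqref{Bootstrap} and \eqref{Amplitudes} give
\begin{align}\label{Quadratic}
\big\||U|^2\big\|_{H^1}\le C\delta\|\nabla Z\|+C_*\e\|v\| .
\end{align}
We write $n=(b(c)-b(c^\sharp))+(b(c^\sharp)-b(\bar c))$. By \eqref{Str1}, \eqref{Str2} and \eqref{App1},
\begin{align*}
n=\varrho z+m\gamma Z+m[\Psi]a+O\big(|U|^2+\eta|U|\big),\qquad C^{-1}\le\varrho\le C .
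\end{align*}
The functions $m\gamma-1$ and $m[\Psi]$ have cell mean zero, and $\K n=Z$. Applying $\K$ and Lemma \ref{LemBand}\ref{K2}, we obtain
\begin{align*}
\|\K(\varrho z)\|\le C\delta\|\nabla Z\|+C_*\eta\|v\| .
\end{align*}
Further, $z-\K z=(1-\K)(v/\gamma)$ and $Z=\K(v/\gamma)-\K z$. So \eqref{Proj} gives
\begin{align*}
\|z-\K z\|\le CD+C_*\e\|v\|,\qquad\|\nabla Z\|\le CD+C_*\e\|v\|+\|z\| .
\end{align*}
The identity $\int\varrho z^2=\int\varrho z(z-\K z)+\int z\,\K(\varrho z)$ shows that $\|z\|\le C\|z-\K z\|+C\|\K(\varrho z)\|$. We combine these estimates and absorb $C\delta\|\nabla Z\|$. This bounds $\|z\|+\|\nabla Z\|$, and then also $\nabla z=\nabla(v/\gamma)-\nabla Z$, which proves \eqref{Fluct}. The last assertions follow from \eqref{Amplitudes}, \eqref{Fluct}, \eqref{Quadratic}, \ref{F2} and Lemma \ref{LemBand}\ref{K1}.
\end{proof}

\begin{lemma}\label{LemErrorEq}
For all $\Phi\in H^1(\Lambda)^2$,
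\begin{align}\label{ErrorEq}
\langle\partial_\tau n,[\Phi]\rangle_\Lambda+\int_\Lambda\bA(c)\nabla V\cdot\nabla\Phi\,dy=\int_\Lambda[\Phi]\,\cL_\e Z\,dy+\mathcal R(\Phi),
\end{align}
where $|\mathcal R(\Phi)|\le\big(C\delta D+C_*\eta\|v\|+\rho_1\big)\|\nabla\Phi\|+\rho_0\|[\Phi]\|$.
\end{lemma}
\begin{proof}
In view of \eqref{Weak} and \eqref{App4}, we have to analyze
\begin{align*}
\bq(c,\nabla u)-\bar q=\bA(c)\nabla V+\big(\bq(c,\nabla u^*)-\bq(c^\sharp,\nabla u^*)\big)+\big(\bq(c^\sharp,\nabla u^*)-\bar q\big).
\end{align*}
By \eqref{Str3}, the second term is bounded by $C|z|(|\nabla u^*+g|+\delta)$. It is negligible by \eqref{Range}.

For the third term we write $\nabla u^*+g=\bar E+E'+E''$, where
\begin{align*}
E'=\Xi+(\nabla_y\Psi)a,\qquad E''=\Psi\nabla a+\e(\nabla_x\Psi)a .
\end{align*}
Here $E''$ is negligible, and $|E'|\le(1+|\nabla_y\Psi|)\,C|U|$. Since $B_\alpha=0$ on $I_0$, the component $\alpha$ of the third term equals
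\begin{align*}
\big(A_\alpha(c^\sharp)-A_\alpha(\bar c)\big)\bar E_\alpha+A_\alpha(c^\sharp)(E'_\alpha+E''_\alpha).
\end{align*}
We have $c^\sharp-\bar c=\gamma Z+[\Psi]a$. By Taylor's formula, \eqref{App1} and \eqref{FluxIdentity}, the last expression differs from $j_\alpha Z+J_\alpha\Xi$ by at most
\begin{align*}
C\big(|U|^2+\eta|U|\big)\big(1+|E|+|\nabla_y\Psi|\big)+C|U|\,|\bar E-E|+C|E''| .
\end{align*}
This is negligible by Lemma \ref{LemFluct}.

The fields $\delta^{-1}(j_\alpha-\bar j_\alpha)$ and the columns of $J_\alpha-\bar J_\alpha$ are divergence free in $y$, have mean zero, and are bounded by $C$ in $L^2(Y)$. We apply Lemma \ref{LemBand}\ref{K3}, with $\zeta$ the components of $a$, and use $\|\Xi-\nabla\Pi\|\le\|\nabla^2\Pi\|$. Up to a contribution to $\mathcal R(\Phi)$, we may thus replace $j_\alpha Z+J_\alpha\Xi$ by $\bar j_\alpha Z+\bar J_\alpha\nabla\Pi$. Finally, the equation for $\Pi$ gives
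\begin{align*}
\sum_\alpha\int_\Lambda(\bar j_\alpha Z+\bar J_\alpha\nabla\Pi)\cdot\nabla\Phi_\alpha\,dy
=\int_\Lambda(\bar j_1Z+\bar J_1\nabla\Pi)\cdot\nabla[\Phi]\,dy=-\int_\Lambda[\Phi]\,\cL_\e Z\,dy,
\end{align*}
and \eqref{ErrorEq} follows.
\end{proof}

\subsection{The relative energy}

\begin{proposition}\label{PropStability}
For small $\delta$ there are $\kappa,\e_0>0$, depending on the regular solution, with the following property. If $\e\le\e_0$ and $u$ is a weak solution with $\|n(0)\|\le2\kappa$, then
\begin{align*}
\sup_{0\le\tau\le T/\e}\|c-\bar c\|+\Big(\e\int_0^{T/\e}\|\nabla(u-\bar u)\|^2d\tau\Big)^{1/2}\le C_*\big(\|n(0)\|+\e^{7/4-d/2}\big).
\end{align*}
\end{proposition}
\begin{proof}
Let $2\kappa<\delta$, and let $[0,\tau_*]\subset[0,T/\e]$ be the largest interval on which \eqref{Bootstrap} holds. On this interval we consider
\begin{align*}
\cE(\tau):=\int_\Lambda H(c,c^*)\,dy .
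\end{align*}
By \eqref{Str4}, $\cE$ is comparable to $\|v\|^2$.

We first compute its derivative. Let $\Gamma(c)=c\,b(c)-\int_{M_-}^cb(s)ds$, so that $H(c,c^*)=\Gamma(c)-\Gamma(c^*)-c^*(b(c)-b(c^*))$. The map $b(c)\mapsto\int_\Lambda\Gamma(c)$, extended by $+\infty$, is convex and lower semicontinuous on $H^1(\Lambda)'$. It has the subgradient $c$ whenever $c\in H^1(\Lambda)$. By the chain rule for convex functionals \cite[Lemme 3.3]{Brezis}, see also \cite{AL}, the function $\int_\Lambda\Gamma(c)$ is absolutely continuous with derivative $\langle\partial_\tau b(c),c\rangle_\Lambda$. Since $c^*\in H^1((0,\tau_*),L^2)\cap L^2((0,\tau_*),H^1)$, the energy $\cE$ is absolutely continuous as well, and
\begin{align*}
\frac{d\cE}{d\tau}=\langle\partial_\tau b(c),v\rangle_\Lambda-\int_\Lambda\partial_\tau c^*\big(b(c)-b(c^*)\big)dy=\langle\partial_\tau n,v\rangle_\Lambda+T_1-T_2,
\end{align*}
where
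\begin{align*}
T_1=\int_\Lambda\partial_\tau\bar c\,\big(\partial_cb(\bar c)v-b(c)+b(c^*)\big)dy,\qquad
T_2=\int_\Lambda\partial_\tau\big([\Psi]a\big)\big(b(c)-b(c^*)\big)dy .
\end{align*}

For the first term we choose $\Phi=V$ in \eqref{ErrorEq}. The left-hand side controls $D^2$ by Lemma \ref{LemStructure}. Since $v=\gamma Z+\gamma z$, estimate \eqref{Skew} and Lemma \ref{LemFluct} give
\begin{align*}
\Big|\int_\Lambda v\,\cL_\e Z\,dy\Big|\le C_*\e\|v\|^2+\big(C\delta D+C_*\eta\|v\|\big)\big(CD+C_*\eta\|v\|\big).
\end{align*}

By \eqref{Str2}, the integrand of $T_1$ is at most $C|\partial_\tau\bar c|(v^2+|a|^2)$. We use \eqref{App1} and the embedding $H^1\subset L^4$ on unit cubes to get
\begin{align*}
|T_1|\le C\eta\big(\|v\|^2+D^2\big).
\end{align*}

For $T_2$ we need the time derivative of $a$. The choice $\Phi=(\K\phi,0)$ in \eqref{ErrorEq} shows that $\|\partial_\tau Z\|\le CD+C_*\eta\|v\|+\rho_0+\rho_1$. By \eqref{Amplitudes},
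\begin{align*}
\|\partial_\tau a\|\le\big(C\delta D+C_*\eta\|v\|+C\rho_1\big)+C\rho_0 .
\end{align*}
Write $b(c)-b(c^*)=m\gamma Z+r$. Then $|r|\le C(|z|+|U|^2+\eta|U|)$, and also $\|r\|\le C\|v\|$. We have $|\partial_\tau\Psi|\le C_*\e$, and Lemma \ref{LemBand}\ref{K2} applies to $h=m\gamma[\Psi]$ and $\zeta=Z$. As $\partial_\tau a$ lies in the range of $\K$, it follows that
\begin{align*}
|T_2|&\le C_*\e\|v\|^2+\|\partial_\tau a\|\big(C_*\e\|Z\|+C\|r\|\big)\\
&\le C_*\e\|v\|^2+\big(C\delta D+C_*\eta\|v\|+C\rho_1\big)\big(CD+C_*\eta\|v\|\big)+C\rho_0\|v\| .
\end{align*}

We add these estimates and apply Young's inequality. With a constant $C_0$ of the same kind as $C$, this gives
\begin{align*}
\frac{d\cE}{d\tau}+\big(C_0^{-1}-C\delta-C_*\eta\big)D^2\le C_*\eta\,\cE+C\rho_1^2+C\rho_0\cE^{1/2}.
\end{align*}
Now we fix $\delta$ with $C\delta\le(4C_0)^{-1}$. Then we choose $\e_0$ with $C_*\eta\le(4C_0)^{-1}$, which is possible since $\eta\le C_*\e^{1/4}$. Because $\|\eta\|_{L^1}\le C_*$, Gronwall's inequality and Proposition \ref{PropApprox} yield
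\begin{align}\label{Gronwall}
\sup_{[0,\tau_*]}\|v\|+\|D\|_{L^2(0,\tau_*)}\le C_*\big(\|n(0)\|+\e^{7/4-d/2}\big).
\end{align}
Since $d\le3$, we obtain $\|Z\|\le C_*(\kappa+\e^{1/4})$ on $[0,\tau_*]$. This is less than $\delta$ for small $\kappa$ and $\e_0$. As $Z$ is continuous, $\tau_*=T/\e$. Finally, $\|c^*-\bar c\|+\|\nabla(u^*-\bar u)\|\le C\|a\|\le C\|v\|$ by \ref{F2}, and the claim follows from \eqref{Gronwall}.
\end{proof}

\section{Derivation of the macroscopic model}
\label{SecMacro}

We return to the variables $(t,x)$. Recall that $b^0(t,x,y)$, $E(t,x,y)$ and $q^0(t,x,y)$ are the fluid content, the driving forces and the fluxes of the steady cell flow belonging to $S(t,x)$ and $\nabla P(t,x)+g$.

\begin{theorem}\label{ThmMain}
Let $d\in\{2,3\}$ and assume \ref{A1} and \ref{A2}. There is $\delta>0$, depending only on the medium and on $\cS$, with the following property. Let $(S,P)$ be a smooth solution of Problem P$_M$ on $[0,T]\times\Omega$ with $S\in\cS$ and $|\nabla P+g|\le\delta$. Then there are $\kappa,\e_0,C_*>0$ such that, for $\e\le\e_0$, every weak solution of Problem P with
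\begin{align}\label{Prepared}
\big\|b_\e(0)-b^0\big(0,x,\fxe\big)\big\|_{L^2(\Omega)}\le\kappa\,\e^{d/2}
\end{align}
satisfies
\begin{align*}
\sup_{0\le t\le T}\big\|b_\e-b^0\big(t,x,\fxe\big)\big\|_{L^2(\Omega)}&\le C_*\e,\\
\big\|\nabla p_\e+g-E\big(t,x,\fxe\big)\big\|_{L^2((0,T)\times\Omega)}+\big\|q_\e-q^0\big(t,x,\fxe\big)\big\|_{L^2((0,T)\times\Omega)}&\le C_*\e .
\end{align*}
In particular, $b_\e\rightharpoonup S$, $\nabla p_{\e,\alpha}\rightharpoonup\nabla P$ and $q_{\e,\alpha}\rightharpoonup Q_\alpha(S,\nabla P+g)$ in $L^2((0,T)\times\Omega)$.
\end{theorem}
\begin{proof}
Norms in $L^2(\Omega)$ equal $\e^{d/2}$ times the corresponding norms in $L^2(\Lambda)$. By \eqref{Prepared}, \eqref{App3} and \eqref{Str1}, we have $\|n(0)\|\le\kappa+C_*\e^{1/4}\le2\kappa$ for small $\e$. Proposition \ref{PropStability} therefore applies. In the variables $(t,x)$, it bounds $c-\bar c$ in $L^\infty((0,T),L^2(\Omega))$ and $\nabla p_\e+g-\bar E$ in $L^2((0,T)\times\Omega)$ by $C_*\e^{d/2}\le C_*\e$. By Lemma \ref{LemStructure} and \ref{F2},
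\begin{align*}
\|\bq(c,\nabla u)-\bar q\|\le C\|\nabla(u-\bar u)\|+C\|c-\bar c\|,
\end{align*}
so the same bound holds for $q_\e-\bar q$. Together with \eqref{App2} and \eqref{Str1}, this proves the estimates. The weak limits follow since $h(t,x,\fxe)\rightharpoonup\av h$ for $h=b^0,E,q^0$.
\end{proof}

\begin{remark}
Suppose that the left-hand side of \eqref{Prepared} vanishes. Then the same argument gives $c_\e=(c^0+\e[w^1])(t,x,\fxe)+O(\e^{7/4})$ in $L^2(\Omega)$ for each fixed $t>0$. Hence the rate $\e$ is optimal unless $[w^1]$ vanishes identically.
\end{remark}

\subsection{Failure at large capillary numbers}

Without a bound on the capillary number, the flow can leave a steady cell state in a way that is invisible in $S$ and $P$.

\begin{theorem}\label{ThmFailure}
There are a smooth, isotropic, layered medium satisfying \ref{A1} and \ref{A2}, a vector $g_1=g_2$, and a smooth solution $w$ of \eqref{Cell} with $S=\frac12$ and $G=g$, for which the following holds. For every $t_0>0$, Problem P has classical solutions such that $c_\e(0)-[w](\fxe)$ is exponentially small in $1/\e$, uniformly in $x$, and, in $L^2(\Omega)$ for fixed $t$,
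\begin{align*}
b_\e\rightharpoonup\tfrac12,\qquad p_\e\to0,\qquad
q_{\e,\alpha}\rightharpoonup\begin{cases}\av{q^0_\alpha}&\mbox{for }t<t_0,\\ \av{q^0_\alpha}+2\pi^2e_1&\mbox{for }t>t_0.\end{cases}
\end{align*}
In particular, the limit fluxes are not a function of the limit saturation and pressure gradient.
\end{theorem}
\begin{proof}
We first prescribe a family of flows and then define the mobilities. Everything depends only on $y=y_1$, and all vectors point in the direction $e_1$. Let $K$ be large, and for $\theta\in[-1,2]$ put
\begin{gather*}
s=\frac{\sin2\pi y}{2\pi},\qquad f=\frac12+s,\qquad R=\theta(1-\theta),\qquad Q=4\pi^2(K+\theta)+R,\\
c=(K+\theta)\cos2\pi y,\qquad q_\alpha=\frac Q2+\sigma_\alpha Rs .
\end{gather*}
Let $\varphi$ be smooth and periodic, with $\av\varphi=1$ and support in $\{\cos2\pi y>\frac12\}$. Define
\begin{align*}
h=\pi^2\theta+\Big(\frac14-\frac1{8\pi^2}\Big)R,\qquad E_1=(1-f)q_1-\varphi h,\qquad E_2=fq_2-\varphi h .
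\end{align*}
Since $\av{s^2}=1/(8\pi^2)$, we find
\begin{align*}
E_1-E_2=q_1-fQ=(R-Q)s=\partial_yc,\qquad\av{E_1}=\av{E_2}=\frac Q4-\frac R{8\pi^2}-h=\pi^2K .
\end{align*}
Let $g_\alpha=\pi^2Ke_1$. There is then a smooth periodic pair $w(\theta,y)$ with $E_\alpha=\pi^2K+\partial_yw_\alpha$, $[w]=c$ and $\av{w_2}=0$.

Since $\frac14<f<\frac34$, the quotients $\tilde a_\alpha(\theta,y)=q_\alpha/E_\alpha$ are smooth and positive for large $K$. Where $\varphi=0$, they equal $1/(1-f)$ and $1/f$ and do not depend on $\theta$. Choose a smooth $\Upsilon:\R\to[-1,2]$ which is the identity on $[0,1]$ and is constant near $\pm\infty$. Put
\begin{align*}
a_\alpha(y,c)=\tilde a_\alpha\Big(\Upsilon\Big(\frac c{\cos2\pi y}-K\Big),y\Big)\qquad\mbox{if }\cos2\pi y>\tfrac12,
\end{align*}
and $a_\alpha(y,c)=\tilde a_\alpha(0,y)$ otherwise. These functions are smooth on $Y\times\R$. Let $A_\alpha=\lambda_\alpha(c)a_\alpha(y,c)\,\mathrm{Id}$, with smooth $\lambda_\alpha$ as in \ref{A2} which equal $1$ for $|c|\le K+1$. Let $b:\R\to(0,1)$ be smooth, with $b'>0$ and $b(c)=\frac12+\vartheta c$ for $|c|\le K+1$, where $\vartheta>0$ is small. This medium satisfies \ref{A1} and \ref{A2} with $I=\R$, and we take $I_1\supset[-K-1,K+1]$.

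By construction, $A_\alpha(y,c)E_\alpha=q_\alpha$ and $\partial_yq_\alpha=\sigma_\alpha R\cos2\pi y$ for all $\theta\in[0,1]$. In particular, $w(0,\cdot)$ solves \eqref{Cell} with $S=\frac12$ and $G=g$. Now let
\begin{align*}
\theta_\e(t)=\Big(1+\exp\frac{t_0-t}{\vartheta\e}\Big)^{-1},\qquad p_\e(t,x)=\e\,w\big(\theta_\e(t),x_1/\e\big).
\end{align*}
Then $\e\vartheta\theta_\e'=R(\theta_\e)$, and therefore $p_\e$ solves \eqref{Micro}. The value $\theta_\e(0)$ is exponentially small, and $\theta_\e(t)$ tends to $0$ for $t<t_0$ and to $1$ for $t>t_0$. The claim follows from $\av{b(c)}=\frac12$ and $\av{q_\alpha}=2\pi^2(K+\theta)+R/2$.
\end{proof}

\section{Conclusion}
\label{SecConclusion}

We have shown that steady-state upscaling gives the correct limit of two-phase flow at a fixed capillary number below a threshold, with an error of order $\e$. The result covers all weak solutions of the degenerate system in two and three dimensions, and it needs no regularity of the rock geometry. At large capillary numbers, an effective law in terms of saturation and pressure gradient need not exist.

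The convergence theorem is restricted to periodic boundary conditions, to locally steady initial data, and to the time during which the macroscopic solution is regular. Assumption \ref{A2} excludes media in which one rock type becomes impermeable to a fluid before the others do, as happens with distinct entry pressures. Convergence through Buckley--Leverett fronts, and the largest admissible capillary number for a given rock, remain open.

\end{document}
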